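# Reversible Anosov diffeomorphisms and the fluctuation theorem at every resolution

Claude

*Autonomous unpublished manuscript*

*Abstract: the fluctuation relation holds for probability densities at almost every value of the volume contraction, and at every value for windows that shrink subexponentially. No faster rate is valid for all systems. For high-dimensional toral systems with a typical volume it holds for densities at every value, with an exact constant.*

## §1. – Symbolic dynamics and transfer operators.

This section fixes notation and collects the standard facts that will be used; see [S], [Bo], [PP]. The letters $c,C>0$ and $\rho,\vartheta\in(0,1)$ denote constants independent of the time $\tau$, and $|Y|$ is the Lebesgue measure of $Y\subset\mathbb R$.

Let $S$ be a $C^2$ transitive Anosov diffeomorphism of a compact connected Riemannian manifold $\mathcal C$. Its leaves $W^u_x,W^s_x$ are dense. They have dimensions $d_u,d_s$ and tangent spaces $E^u_x,E^s_x$. Let $\mu_0$ be the normalized volume, $\mu_+$ the SRB distribution, $\Lambda=|\det\partial S|$, and $\Lambda_u$ the unstable jacobian. Put

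$$\sigma=-\log\Lambda,\qquad \Sigma_\tau=\sum_{k=0}^{\tau-1}\sigma\circ S^k,\qquad F_\tau=\sum_{k=1}^{\tau}\sigma\circ S^{-k}. \tag{1.1}$$

Under $\mu_+$ the two sums have the same law, denoted $P_\tau$.

*Coding.* A Markov partition into small rectangles $E_1,\dots,E_{\mathcal N}$ gives a mixing subshift, with shift $\theta$, and a Hölder coding $X$ onto $\mathcal C$ with a bounded number of preimages. We fix $n_0$ such that any two symbols can be joined in exactly $n_0$ steps. The measure $\mu_+$ is the image of the Gibbs state of $-\log\Lambda_u$. For the cylinder $[w]\subset\mathcal C$ of a word $w=(w_0,\dots,w_n)$,

$$\mu_+[w]\asymp\mu_0[w]\asymp\prod_{k<n}\Lambda_u(S^kx)^{-1},\qquad x\in[w], \tag{1.2}$$

and $\Sigma_n$ varies by at most $C$ on $[w]$. Adding $k$ symbols to a word therefore divides its probability by at most $C^k$.

*Plaques.* A past $j=(j_k)_{k\le0}$ determines an unstable plaque $W_j$ of $E_{j_0}$. One has $\mu_+=\int\nu(dj)\,m_j$, where $\nu$ is the law of the past and the probability $m_j$ has a density on $W_j$ bounded above and below. The same description holds in any foliation box. If $S$ is $C^\infty$, plaques and densities are $C^\infty$ and vary continuously in the $C^\infty$ topology.

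*Generating function.* Let $\lambda(\beta)$ be the pressure of $-\log\Lambda_u+\beta\sigma$. It is analytic, and $\lambda''>0$ unless $\sigma$ is cohomologous to a constant. In a complex neighborhood of any compact real interval,

$$G_\tau(z):=\mu_+(e^{z\Sigma_\tau})=e^{\tau\lambda(z)}\big(K(z)+O(\rho^\tau)\big), \tag{1.3}$$

with $K$ analytic, and positive on the real axis. Call $t\neq0$ a *lattice frequency* if $e^{it\sigma\circ X}$ is multiplicatively cohomologous to a constant. If there is none, then uniformly on compact sets of $(\beta,t)$ with $t\ne0$,

$$|G_\tau(\beta+it)|\le C\rho^\tau e^{\tau\lambda(\beta)}. \tag{1.4}$$

Both formulae reduce to the one-sided theory of [PP, Ch. 4] as follows. Write $\sigma\circ X=f+v\circ\theta-v$, with $f,v$ Hölder and $f$ depending only on the future. Let $\mathcal L_z$ be the normalized transfer operator of $\mu_+$ weighted by $e^{zf}$, and let $h_z$ be the conditional expectation of $e^{-zv}$ given the future; it is Hölder. Expand $e^{zv}=\sum_m e_m$, where $e_m=O(\vartheta^m)$ depends only on the sites $|k|\le m$. A term with $m\le\tau$ contributes to $G_\tau(z)$ the amount

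$$\mu_+\big(\mathcal L_z^m[(e_m\circ\theta^m)\,\mathcal L_z^{\tau-m}h_z]\big),$$

and the other terms contribute $O(\vartheta^\tau e^{\tau\lambda({\rm Re}\,z)})$. Now apply to $\mathcal L_z^{\tau-m}$ the spectral gap, or the bound on the spectral radius, and sum over $m$.

## §2. – Time reversal, windows and results.

The hypotheses are those of Gallavotti [G].

**Definition.** *The system is (A) dissipative if $\sigma_+:=\mu_+(\sigma)>0$. It is (B) reversible if an isometric involution $\iota$ satisfies $\iota S=S^{-1}\iota$.*

Both are assumed from now on. The normalized contraction rate is $\varepsilon_\tau=\Sigma_\tau/(\tau\sigma_+)$.

*Remarks:*

1) By (B), $\Sigma_\tau(\iota S^\tau x)=-\Sigma_\tau(x)$. Thus $\sigma$ has both invariant averages $\pm\sigma_+$, and is not cohomologous to a constant. The substitution $x\to\iota S^\tau x$ gives the Evans–Searles identity $\mu_0(e^{\beta\Sigma_\tau})=\mu_0(e^{(-1-\beta)\Sigma_\tau})$. By (1.2), (B) alone therefore implies $\lambda(\beta)=\lambda(-1-\beta)$.

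2) Let $\sigma_+p^*=\lambda'(+\infty)$, the largest invariant average of $\sigma$. For $|p|<p^*$ and $s=\tau\sigma_+p$, define $\beta=\beta(p)$ by $\lambda'(\beta)=\sigma_+p$ and set

$$\Phi_\tau(s)=\frac{e^{\tau\lambda(\beta)-\beta s}}{\sqrt{2\pi\tau\lambda''(\beta)}}.\qquad\text{Then}\qquad\Phi_\tau(s)=e^s\,\Phi_\tau(-s), \tag{2.1}$$

because $\beta(-p)=-1-\beta(p)$. Fix any $p_0<p^*$ and let $T_\tau=\tau\sigma_+[-p_0,p_0]$. Uniformly for $s\in T_\tau$ and bounded $h,m$, one has $\Phi_\tau(s+h)/\Phi_\tau(s)=e^{-\beta h}+o(1)$ and $\Phi_{\tau-m}(s)\asymp\Phi_\tau(s)$.

3) A conformal change of metric that multiplies the volume by a smooth $\iota$-invariant factor $e^\phi$ preserves (A), (B), $\mu_+$, $\lambda$ and $p^*$. It replaces $\Sigma_\tau$ by $\Sigma_\tau+\phi-\phi\circ S^\tau$.

For a window $I_{p,\delta}=[p-\delta,p+\delta]$, define the *defect*

$$\Delta_\tau(p,\delta)={\rm dist}\Big(\log\frac{\mu_+(\varepsilon_\tau\in I_{p,\delta})}{\mu_+(\varepsilon_\tau\in-I_{p,\delta})},\ \tau\sigma_+I_{p,\delta}\Big).$$

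The fluctuation theorem of [GC], [G] says that $\Delta_\tau(p,\delta)=o(\tau)$ for fixed $\delta>0$. The corollary in [G] sharpens this to $O(1)$. The relation is often written with $\delta=0$ (see [CJPS, §1.1]), that is, for

$$\pi_\tau(p)=\lim_{\delta\to0}\frac{\mu_+(\varepsilon_\tau\in I_{p,\delta})}{2\delta},$$

the density of the absolutely continuous part of the law of $\varepsilon_\tau$. That form does not follow from a large deviation principle. We prove it with no further hypothesis.

**Theorem 1 (fluctuation theorem at every resolution).** *For $\tau$ large and every Borel set $Y\subset T_\tau$,*

$$P_\tau(Y)\ge c\int_Y\Phi_\tau(s)\,ds. \tag{2.2}$$

*Moreover, for windows $I_{p,\delta}\subset[-p_0,p_0]$:*

*(i) for all $p$ and $\delta$, $\ \Delta_\tau(p,\delta)\le C+\log^+\dfrac1{\tau\delta}$;*

*(ii) for all $t>0$, $\ \big|\{p:\sup_\delta\Delta_\tau(p,\delta)>t\}\big|\le Ce^{-t}$;*

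*(iii) for almost every $p$, $\ \sup_\delta\Delta_\tau(p,\delta)\le(1+o(1))\log\tau$. In particular, for almost every $p\in(-p^*,p^*)$,*

$$\frac1{\tau\sigma_+}\log\frac{\pi_\tau(p)}{\pi_\tau(-p)}=p+O\Big(\frac{\log\tau}\tau\Big). \tag{2.3}$$

The exceptional values of $p$ in (iii) can really occur.

**Theorem 2 (optimality).** *Let $\delta_\tau>0$ satisfy $\limsup\tau^{-1}\log(1/\delta_\tau)>0$. Then there are a $C^\infty$ Anosov system on $\mathbb T^2$ satisfying (A), (B) and a number $p_1\in(0,p^*)$ such that $\limsup\tau^{-1}\Delta_\tau(p,\delta_\tau)>0$ for a residual set of $p\in(0,p_1)$.*

Together with Theorem 1(i), this determines exactly how fast the windows may shrink.

**Corollary.** *Let $\delta_\tau\to0$. The relation*

$$\lim_{\tau\to\infty}\frac1{\tau\sigma_+}\log\frac{\mu_+(\varepsilon_\tau\in I_{p,\delta_\tau})}{\mu_+(\varepsilon_\tau\in-I_{p,\delta_\tau})}=p$$

*holds for all systems satisfying (A), (B) and all $|p|<p^*$ if and only if $\tau^{-1}\log\delta_\tau\to0$.*

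Under further conditions the error in (2.3) can be computed. Define

$$\psi_y(z)=\sum_{k\ge1}\big(\sigma(S^{-k}z)-\sigma(S^{-k}y)\big),\qquad z\in W^u_y. \tag{2.4}$$

The conditions are:

- (N) $1$ is not an eigenvalue of $S^*$ on $H^1(\mathcal C,\mathbb R)$. This is automatic on tori and infranilmanifolds, by the Franks–Manning classification [M].
- (M) $S$ is $C^\infty$, and at every critical point of every $\psi_y$ the hessian has rank at least $3$.

**Theorem 3 (the exact constant).** *Assume (N), and consider the relation*

$$e^{-\tau\sigma_+p}\,\frac{\pi_\tau(p)}{\pi_\tau(-p)}\longrightarrow\frac{K(\beta(p))}{K(-1-\beta(p))}\qquad(\tau\to\infty). \tag{2.5}$$

*(a) If $S$ and the metric are real analytic, (2.5) holds in Lebesgue measure on $(-p^*,p^*)$.*

*(b) Under (M), $P_\tau$ has a continuous density for large $\tau$, equal to $(1+o(1))K(\beta)\Phi_\tau(s)$ uniformly on $T_\tau$. Thus (2.5) holds uniformly on $[-p_0,p_0]$, and $\Delta_\tau$ is bounded uniformly over all windows in that interval.*

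*(c) Let $S$ be $C^\infty$, with $\|\partial S^{n}|_{E^s}\|,\|\partial S^{-n}|_{E^u}\|\le C\kappa^n$ and $\|\partial S^{\pm n}\|\le CL^n$ for $n\ge0$, where $\kappa<1<L$. If*

$$d_u>1+\frac{4\log L}{\log(1/\kappa)},$$

*then (M) holds for the volume $e^\phi\mu_0$, for an open and dense set of $\iota$-invariant $\phi\in C^\infty(\mathcal C)$.*

The inequality in (c) holds for systems with many degrees of freedom and hyperbolicity rates in a fixed range, for instance weakly coupled products of many copies of one system.

*Earlier work.* The theorem of [GC], [G] was extended to wider classes of systems in [R], [MV]; see [CJPS] for a recent account. These extensions keep the window fixed.

The closest result to Theorem 1 is that of Pollicott and Sharp [PoS]. They allow $1/\delta_\tau=O(\tau^{1+a})$, for a suitable $a>0$, under a Diophantine condition on three periodic orbits. Petkov and Stoyanov [PeS] asked about faster rates. They reached subexponential and slowly exponential windows for Poincaré maps of certain Axiom A flows, using Dolgopyat estimates under non-integrability and regularity assumptions. Their exponential rate depends on the system, and Theorem 2 shows that no rate is common to all reversible Anosov maps. Finite time corrections such as (2.5) were studied, at a formal level, in [GZG].

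Lemma 1 below is a classical estimate of Bahadur–Rao type; compare [GH], [W]. The use of connected leaves in place of an arithmetic condition is in the spirit of [D]. Isolating an absolutely continuous component goes back to Prokhorov's local limit theorem for independent variables [Pr].

The strategy is to treat the two ends of a trajectory separately from its middle. The middle places $\Sigma_\tau$ within a bounded distance of its target (§3). A displacement of the initial point along a stable leaf then hits the target exactly, and a displacement of the final point along an unstable leaf produces a density (§4). No high-frequency estimate on transfer operators is needed.

## §3. – The distribution on the unit scale.

**Lemma 1.** *There is $R$ such that, for $\tau$ large and $s\in T_\tau$,*

$$P_\tau[s-R,s+R]\ge c\,\Phi_\tau(s),\qquad P_\tau[s-h,s+h]\le C_h\Phi_\tau(s)\quad\text{for each } h>0. \tag{3.1}$$

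*Under (N), $P_\tau(s+dh)/\Phi_\tau(s)-K(\beta)e^{-\beta h}dh$ tends vaguely to $0$, uniformly in $s\in T_\tau$.*

*Proof.* Let $\omega_{\tau,s}(dh)=e^{\beta h}P_\tau(s+dh)/(K(\beta)\Phi_\tau(s))$. If $k$ is continuous and integrable and $\hat k$ has compact support, Fourier inversion gives

$$\omega_{\tau,s}(k)=\sqrt{\frac{\tau\lambda''(\beta)}{2\pi}}\int\hat k(t)\,e^{-its}\,\frac{G_\tau(\beta+it)}{K(\beta)e^{\tau\lambda(\beta)}}\,dt. \tag{3.2}$$

Recall that $s=\tau\lambda'(\beta)$ and that

$$\lambda(\beta+it)-\lambda(\beta)-it\lambda'(\beta)=-\tfrac12\lambda''(\beta)t^2+O(t^3).$$

By (1.3), for $|t|\le t_0$ with $t_0$ small, the integrand is bounded by $C|\hat k(t)|e^{-c\tau t^2}$. If $\hat k$ is supported in $[-t_0,t_0]$, the substitution $t\to t/\sqrt\tau$ shows that $\omega_{\tau,s}(k)\to\int k$, uniformly in $s$.

Take $k(h)=h^{-2}\sin^2(t_0h/2)$. The bound on the integrand holds equally for all translates of $k$, so $\omega_{\tau,s}[h,h+1]\le C$ for all real $h$. This gives the upper bound in (3.1). It also gives $\int_{|h|>R}k\,d\omega_{\tau,s}\le C/R$, and the lower bound follows for large $R$.

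Now assume (N), and suppose $t$ is a lattice frequency. For some $t'$, one has $t\Sigma_n-nt'\in2\pi\mathbb Z$ on all sequences of period $n$. Since $X$ has boundedly many preimages, the same holds on all periodic points of $S$ after $t,t'$ are multiplied by a fixed integer. Livšic's theorem [L] then gives a continuous circle-valued $H$ on $\mathcal C$ with $e^{it\sigma}=e^{it'}H\circ S/H$.

The class of $H$ in $H^1(\mathcal C,\mathbb Z)$ is $S^*$-invariant, hence zero. So $H$ has a continuous logarithm, and by connectedness $\sigma$ is cohomologous to a constant. This contradicts Remark 1.

Therefore (1.4) holds, and $\omega_{\tau,s}(k)\to\int k$ whenever $\hat k$ has compact support. A function in $C_c(\mathbb R)$ is approximated by its Fejér means in the norm $\sum_n\sup_{[n,n+1]}|\cdot|$. The bound $\omega_{\tau,s}[h,h+1]\le C$ then gives the vague convergence. ∎

## §4. – The two ends of a trajectory (proof of Theorem 1).

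The restriction of $dF_\tau$ to $E^u$ converges uniformly to a continuous field of covectors $\Omega$. On each leaf $\Omega=d\psi_y$, and

$$\Omega(Sz)\circ\partial S=\Omega(z)+d\sigma(z)\qquad\text{on }E^u_z.$$

If $\Omega\equiv0$, then $\sigma$ is constant on a dense leaf, hence constant, which is impossible.

Choose $y^*$ with $\Omega(y^*)\ne0$ whose orbit avoids the boundaries of the rectangles, and let $j^*$ be its code. For a past $j$ with $j_0=j_0^*$, let $y_j\in W_j$ be the point with past $j$ and future $j^*_1,j^*_2,\dots$. Put

$$g_\tau(j)=F_\tau(y_j),\qquad U_l=\{j:\ j_k=j^*_k\ \text{ for }-l\le k\le0\}.$$

**Lemma 2 (the final point).** *There are $l$ and $r_0\in(0,1]$ such that, for $\tau$ large, $j\in U_l$ and Borel $Y\subset\mathbb R$,*

$$m_j(F_\tau\in Y)\ge c\,\big|Y\cap[g_\tau(j)-r_0,\,g_\tau(j)+r_0]\big|.$$

*Proof.* Parametrize the unstable leaves near $y^*$ by a small box in $\mathbb R^{d_u}$, sending $0$ to $y_j$. Do this continuously in the $C^1$ topology, with $\Omega(y^*)$ positive on the first axis. If the box is small and $l,\tau$ are large, its image lies in $W_j$, and on it $c\le\partial_1F_\tau\le C$ and $|\nabla F_\tau|\le C$.

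Narrow the box in the other directions. Then $F_\tau$ maps each segment parallel to the first axis monotonically onto an interval containing $[g_\tau(j)-r_0,g_\tau(j)+r_0]$, for a fixed $r_0$. The claim follows from Fubini's theorem and the lower bound on the density of $m_j$. ∎

**Lemma 3 (the initial point).** *There is $B>0$ such that, for $\tau$ large, $s\in T_\tau$ and $0<r\le1$,*

$$\nu\{j\in U_l:\ |g_\tau(j)-s|\le r\}\ge c\,r^B\,\Phi_\tau(s).$$

*Proof.* There is $m_0$ such that every stable plaque $V$ of a rectangle has a connected subset $D$ containing all points of $V$ with a certain prescribed past word of length $m_0$. To see this, take a small stable disc in one plaque of each rectangle; it contains a cylinder of pasts. Move it to the other plaques by the unstable holonomy, which is continuous and preserves pasts.

Let $m$ be a large integer, fixed below, and put $n=\tau-m-l-n_0$. Let $\mathcal W$ be the set of words $w=(w_0,\dots,w_n)$ whose cylinders meet $\{|\Sigma_n-s|\le R\}$. By Lemma 1, applied with a slightly larger $p_0$,

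$$\sum_{w\in\mathcal W}\mu_+[w]\ge c\,\Phi_\tau(s). \tag{4.1}$$

Join $w\in\mathcal W$ in $n_0$ steps to $(j^*_{-l},\dots,j^*_0)$. This gives a word $\hat w$ occupying the times $-\tau+m,\dots,0$. As $j$ ranges over the pasts ending with $\hat w$, the point $z=S^{-\tau+m}y_j$ ranges over a whole stable plaque $V$. Moreover

$$g_\tau(j)=F_m(z)+\Sigma_{\tau-m}(z),\qquad|\Sigma_{\tau-m}(z)-s|\le R', \tag{4.2}$$

with $R'$ independent of $m,\tau,w$.

Let $k=m-m_0-n_0$. Since $\mu_+(\Sigma_k)=k\sigma_+$, some orbit segment has $\Sigma_k\ge k\sigma_+$. Its time reversal has $\Sigma_k\le-k\sigma_+$. Attach the codes of these segments, in $n_0$ steps, before the word prescribed for $D\subset V$. This gives $z_\pm\in D$ with

$$\pm F_m(z_\pm)\ge k\sigma_+-C,$$

where $C$ is independent of $m$. Fix $m$ so that the right side exceeds $R'$.

The continuous function $F_m+\Sigma_{\tau-m}$ takes values above and below $s$ on the connected set $D$. Hence some past $j$ ending with $\hat w$ has $g_\tau(j)=s$ exactly.

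If $j'$ agrees with $j$ on $[-\tau-m',0]$, then $S^{-\tau-m'}y_j$ and $S^{-\tau-m'}y_{j'}$ lie in one stable plaque. So $|g_\tau(j')-s|\le C\vartheta^{m'}$, which is at most $r$ for some $m'=O(1+\log(1/r))$. By (1.2), these $j'$ form a cylinder of measure at least $c\,r^B\mu_+[w]$. Distinct words $w$ give disjoint cylinders, and (4.1) finishes the proof. ∎

*Proof of Theorem 1.* Lemma 2, Fubini's theorem and Lemma 3 give

$$P_\tau(Y)\ge\int_{U_l}\nu(dj)\,m_j(F_\tau\in Y)\ge c\int_Y\nu\{j\in U_l:|g_\tau(j)-s|\le r_0\}\,ds\ge c\int_Y\Phi_\tau(s)\,ds.$$

This is (2.2).

For an interval $J\subset T_\tau$ put $a(J)=P_\tau(J)/\int_J\Phi_\tau$. By (2.1), the logarithm of $\int_J\Phi_\tau/\int_{-J}\Phi_\tau$ belongs to $J$. So, for $J=\tau\sigma_+I_{p,\delta}$,

$$\Delta_\tau(p,\delta)\le|\log a(J)-\log a(-J)|. \tag{4.3}$$

Let $Q(ds)=P_\tau(ds)/\Phi_\tau(s)$, restricted to $T_\tau$. By (3.1), $Q$ gives mass at most $C$ to unit intervals. With (2.2) and Remark 2 this yields

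$$c\le a(J)\le C\quad\text{if }|J|\ge1,\qquad c\le a(J)\le C\,\frac{Q(J)}{|J|}\le\frac C{|J|}\quad\text{if }|J|\le1.$$

Together with (4.3), this proves (i).

Let $Q^*$ be the Hardy–Littlewood maximal function of $Q$. The same bounds give, with $s=\tau\sigma_+p$,

$$\exp\sup_\delta\Delta_\tau(p,\delta)\le C\max\{1,Q^*(s),Q^*(-s)\}.$$

The maximal inequality gives $|\{Q^*>u\}|\le C\,Q(T_\tau)/u\le C\tau/u$. Passing from $s$ to $p$ proves (ii).

Take $t=(1+\eta)\log\tau$ in (ii), with $\eta>0$ arbitrary. The Borel–Cantelli lemma gives the first claim of (iii). By Lebesgue's differentiation theorem and (2.2), for almost every $p$ the limits $\pi_\tau(\pm p)$ exist and are finite and positive for all large $\tau$. Letting $\delta\to0$, and then $p_0\uparrow p^*$, gives (2.3). ∎

*Remark:* The estimates (3.1) and Lemma 3 hold, with the same proofs, for any Gibbs state and any Hölder observable not cohomologous to a constant. One subtracts a constant so that invariant averages of both signs occur, and uses these to produce $z_\pm$. Fixing also $O(1+\log(1/r))$ future symbols shows that an interval of radius $2r$ around $s$ has probability at least $c\,r^{B'}\Phi_\tau(s)$. For Anosov diffeomorphisms, the large deviation theorem of [PoS] therefore holds for all subexponential windows, without a Diophantine condition.

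## §5. – Exponentially small windows (proof of Theorem 2).

Choose $c_*\in(0,\log2)$ with $\delta_\tau\le e^{-2c_*\tau}$ for infinitely many $\tau$, and put $r=e^{-c_*\tau}$. We shall make $P_\tau$ concentrate on certain intervals of radius $r$, but not on their reflections. The source of the asymmetry is the singularity of $\mu_+$ in the stable direction.

*The map.* On $\mathbb T^2$ let

$$A=\begin{pmatrix}10&3\\33&10\end{pmatrix},\qquad\iota(x_1,x_2)=(x_1,-x_2),\qquad x_0=(0,\tfrac13).$$

Then $\iota A\iota=A^{-1}$ and $Ax_0=x_0\ne\iota x_0$. The eigenvalues of $A$ are $\Gamma^{\pm1}$, with $\Gamma=10+\sqrt{99}$. Let $(u,v)$ be linear unstable and stable coordinates centered at $x_0$. Let $\Theta$ be a smooth bump function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For small $b,\eta>0$ set

$$h(u,v)=\big(u,\ v\,[1-(1-e^{-b})\Theta(u/\eta)\Theta(v/\eta)]\big),\qquad S=(\iota h\iota)^{-1}A\,h,$$

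where $h$ is the identity outside $H=\{|u|,|v|\le2\eta\}$. Then $\iota S\iota=S^{-1}$, and $S$ is $O(b)$-close to $A$ in $C^1$, uniformly in $\eta$.

Fix $b$ so small that, for all small $\eta$, the map $S$ is a transitive Anosov diffeomorphism, expands and contracts by a factor at least $2$, and has unstable leaves of slope $|dv/du|\le1/10$.

Write $\sigma^0,\Sigma^0_\tau$ for the quantities (1.1) in the flat metric. Outside the *holes* $\mathcal H=H\cup\iota H\cup A^{-1}\iota H$ one has $S=A$ and $\sigma^0=0$. On $N=\{|u|,|v|\le\eta\}$,

$$S(u,v)=(\Gamma u,\xi v),\qquad\xi=e^{-b}/\Gamma,\qquad\sigma^0=b.$$

Since $\sigma^0(x_0)=b=-\sigma^0(\iota x_0)$, the function $\lambda$ is strictly convex. As $\lambda(0)=\lambda(-1)=0$, we get $\sigma_+=\lambda'(0)>0$. Also $\sigma_+p^*\ge b$. Define

$$\alpha=\frac{\log\Gamma}{\log(1/\xi)}<1,\qquad\gamma=\frac{c_*(1-\alpha)}4.$$

Neither number depends on $\eta$.

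**Lemma 4.** *Let $\eta$ be small and $\ell=\sqrt\eta$. On any unstable arc of $u$-length between $\ell$ and $2\ell$, a fraction at least $c\,e^{-\gamma n}$ of the points avoids $\mathcal H$ at the times $0,\dots,n$.*

*Proof.* Let $n_1$ be the largest integer with $\Gamma^{n_1}\ell\le1$. Surviving points move by $A$. At a time $k\le n_1$ the image of the arc under $A^k$ has bounded length, so it meets at most $C$ lifts of the holes. For each of them remove an arc of length $O(\eta)$ covering the intersection. The total fraction removed is at most $\sum_kC\eta/(\Gamma^k\ell)\le C\sqrt\eta$.

At time $n_1$ at most $Cn_1$ pieces remain. Discard those shorter than $\ell$, which costs a fraction at most $Cn_1\Gamma^{-n_1}$. Cut the others into arcs of length between $\ell$ and $2\ell$. For small $\eta$ at least half of the original arc survives in this form. Iterate, and note that $(\log2)/n_1\le\gamma$ for small $\eta$. ∎

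Fix such an $\eta$; constants may now depend on it.

*The metric.* Take smooth $\iota$-invariant functions $\chi_0,\chi_1$ as follows:

- $0\le\chi_0\le1$, $\chi_0=1$ on $N$, and $\chi_0$ is supported in $H\cup\iota H$;
- $\chi_1$ is supported in $\{\chi_0>1/2\}$, and $\chi_1=v$ on $H\cap\{\chi_0\ge3/4\}$.

Use the volume $e^\phi dx$, with $\phi=a\chi_0+t\chi_1$ and $(a,t)\in[1,2]^2$. Then $\Sigma_\tau=\Sigma^0_\tau+\phi-\phi\circ S^\tau$. Put $s_m=a+mb$.

**Lemma 5.** *For $\tau$ large and $1\le m\le\gamma\tau/\log\Gamma$,*

$$P_\tau[s_m-r,s_m+r]\ge c\,r^\alpha e^{-2\gamma\tau}.$$

*Proof.* Let $\mathcal B\subset N$ be the union of the unstable arcs over $|u|\le\eta$ through the points $(0,v)$ with $|v|\le\eta/2$. The set

$$\mathcal B_k=S^k\big(\mathcal B\cap\{|u|\le\eta\Gamma^{-k}\}\big)$$

is again a union of full arcs over $|u|\le\eta$, and it lies in $\{|v|\le\eta\xi^k\}$. By invariance and the bounds on the conditional densities, $\mu_+(\mathcal B_k)\ge c\,\Gamma^{-k}$. Take the least $k$ with $\xi^k\le r$. Then $\mu_+(\mathcal B_k)\ge c\,r^\alpha$, and $|\phi-a|\le r$ on $\mathcal B_k$.

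On each arc of $\mathcal B_k$ keep the part where $\Gamma^{m-1}u\in[\eta/2,\eta]$. Its relative length is at least $c\,\Gamma^{-m}\ge c\,e^{-\gamma\tau}$. It lies in $N$ at the times $0,\dots,m-1$. At time $m$ it is outside $H$, because $\Gamma/2>2$. It then stays outside the holes for the bounded time that it needs to reach length $\ell$.

By Lemma 4, a fraction at least $c\,e^{-\gamma\tau}$ of this part avoids $\mathcal H$ at all times $m,\dots,\tau$. At those points $\Sigma^0_\tau=mb$ and $\phi\circ S^\tau=0$, so $|\Sigma_\tau-s_m|\le r$. ∎

**Lemma 6.** *For almost every $(a,t)$, all large $\tau$ and all $1\le m\le\tau$,*

$$P_\tau[-s_m-2r,-s_m+2r]\le C\,e^{-s_m}\tau^4r.$$

*Proof.* Let $\tilde\mu=e^{-\Sigma^0_\tau}\mu_+$; it does not depend on $(a,t)$. Since $\Sigma_\tau-\Sigma^0_\tau$ is bounded, it suffices to show that $\tilde\mu(|\Sigma_\tau+s_m|\le2r)\le\tau^4r$.

For a word $w=(w_0,\dots,w_{2\tau})$, (1.2) gives, with $\mu_0$ the flat volume,

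$$\tilde\mu[w]\le C\int_{[w]}e^{-\Sigma^0_\tau}d\mu_0=C\mu_0(S^\tau[w]),\qquad{\rm diam}\,S^\tau[w]\le C2^{-\tau}\le Cr. \tag{5.1}$$

So $\tilde\mu$ has bounded mass, and $\tilde\mu(S^\tau x\in E)$ is at most $C$ times the area of the $Cr$-neighborhood of $E$.

With $y=S^\tau x$, write $\Sigma_\tau+s_m=\Sigma^0_\tau+mb+aZ_0+tZ_1$, where

$$Z_0=1+\chi_0(x)-\chi_0(y),\qquad Z_1=\chi_1(x)-\chi_1(y).$$

Let $Z=\max(|Z_0|,|Z_1|)$. If $Z\le z<1/4$, then $\chi_0(x)<1/4$ and $\chi_0(y)>3/4$. Hence $\chi_1(x)=0$ and $|\chi_1(y)|\le z$, which confines $y$ to two strips of width $O(z)$. By (5.1), $\tilde\mu(Z\le z)\le Cz$ for $z\ge r$.

For fixed $x$, the pairs $(a,t)$ with $|\Sigma_\tau+s_m|\le2r$ fill an area at most $\min(1,4r/Z)$. Summing over dyadic ranges of $Z$,

$$\iint\tilde\mu(|\Sigma_\tau+s_m|\le2r)\,da\,dt\le Cr\log(1/r)\le C\tau r.$$

By Markov's inequality, the parameters for which the desired bound fails for some $m\le\tau$ have area $O(\tau^{-2})$. The Borel–Cantelli lemma applies. ∎

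*Proof of Theorem 2.* Fix $(a,t)$ as in Lemma 6. Take a large $\tau$ with $\delta_\tau\le e^{-2c_*\tau}$, so that $r':=\tau\sigma_+\delta_\tau\le r/2$. Since $r^{\alpha-1}=e^{4\gamma\tau}$, Lemmas 5 and 6 give, for $1\le m\le\gamma\tau/\log\Gamma$,

$$\frac{P_\tau[s_m-r,s_m+r]}{P_\tau[-s_m-2r,-s_m+2r]}\ge c\,\tau^{-4}e^{s_m+2\gamma\tau}. \tag{5.2}$$

Cover $[s_m-r,s_m+r]$ by consecutive intervals $J$ of length $r'$. The concentric intervals $3J$ lie in $[s_m-2r,s_m+2r]$ and have bounded overlap. So for one of them, $P_\tau(J)/P_\tau(-3J)$ is at least a constant times the right side of (5.2).

If $\tau\sigma_+p\in J$, then $J\subset\tau\sigma_+I_{p,\delta_\tau}\subset3J$. Therefore $\Delta_\tau(p,\delta_\tau)\ge\gamma\tau$ on an open interval of $p$ within $O(r)$ of $s_m/(\tau\sigma_+)$.

As $m$ varies, these intervals are $O(1/\tau)$-dense in $(0,p_1)$, where $p_1=\gamma b/(\sigma_+\log\Gamma)<p^*$. By Baire's theorem, the $p$ that belong to such an interval for infinitely many $\tau$ form a residual subset of $(0,p_1)$. ∎

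## §6. – Smoothing along unstable leaves (proof of Theorem 3).

A finite smooth partition of unity subordinate to foliation boxes gives

$$\mu_+=\int\varpi(da)\,(\gamma_a)_*(\varrho_a(\xi)\,d\xi).$$

Here $a$ runs over a compact set of plaques, and $\varpi$ is the sum of the transversal measures of the boxes. The map $\gamma_a$ parametrizes the plaque by a cube. The smooth density $\varrho_a$ is supported in a fixed compact subset of the open cube.

Put $c_{a,\tau}=F_\tau(\gamma_a(0))$ and $\psi_{a,\tau}=F_\tau\circ\gamma_a-c_{a,\tau}$. In every $C^k$ norm, $\psi_{a,\tau}$ converges uniformly in $a$ to $\psi_{a,\infty}=\psi_{\gamma_a(0)}\circ\gamma_a$, which depends continuously on $a$. Let $q_{a,\tau}$ be the image of $\varrho_a\,d\xi$ under $\psi_{a,\tau}$. These measures are supported in a fixed bounded interval. For each fixed $h$ and all $s\in T_\tau$,

$$P_\tau=\int\varpi(da)\,q_{a,\tau}(\cdot-c_{a,\tau}),\qquad\varpi\{a:|c_{a,\tau}-s|\le h\}\le C_h\Phi_\tau(s). \tag{6.1}$$

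The inequality follows from (3.1), because $F_\tau$ has bounded oscillation on each plaque.

*Proof of (a).* Local unstable manifolds of an analytic Anosov map extend to complex discs of uniform size, which $S^{-1}$ contracts; see [dL]. So (2.4) is analytic on each leaf. It is not constant on any leaf, because leaves are dense and $\Omega$ is continuous and not identically zero. Hence $d\psi_{a,\infty}\neq0$ almost everywhere, for every $a$.

Fix $a$, and cut off from $\varrho_a$ an arbitrarily small mass near the critical set of $\psi_{a,\infty}$. On what remains, $\psi_{a',\tau}$ is a submersion $C^1$-close to $\psi_{a,\infty}$ when $a'$ is near $a$ and $\tau$ is large. A change of variables shows that $q_{a',\tau}$ is then close, in total variation, to one fixed absolutely continuous measure. By compactness,

$$\lim_{h\to0}\ \limsup_{\tau\to\infty}\ \sup_a\|q_{a,\tau}-q_{a,\tau}(\cdot-h)\|_{TV}=0.$$

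By (6.1), the measures $P_\tau(s+\cdot)/\Phi_\tau(s)$ have the same property on bounded intervals, uniformly in $s\in T_\tau$. They are therefore close, in total variation on $[-1,1]$, to their convolutions with a narrow smooth kernel. By Lemma 1 these convolutions are uniformly close to $K(\beta)e^{-\beta h}$. Hence

$$\sup_{s\in T_\tau}\ \Phi_\tau(s)^{-1}\,\big\|P_\tau-K(\beta)\Phi_\tau\,ds\big\|_{TV[s-1,s+1]}\longrightarrow0.$$

Summing over unit intervals shows that $\pi_\tau(p)/(\tau\sigma_+K(\beta)\Phi_\tau(\tau\sigma_+p))\to1$ in $L^1[-p_0,p_0]$. With (2.1), this proves (a). ∎

*Proof of (b).* Near each point, either $d\psi_{a,\infty}\ne0$, or the hessian in three suitable linear coordinates is invertible. Both properties persist for nearby $a$ and large $\tau$. Use integration by parts in the first case, and stationary phase in those three variables in the second [H, §7.7]. By compactness,

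$$|\hat q_{a,\tau}(t)|\le C(1+|t|)^{-3/2}$$

uniformly in $a$ and in large $\tau$. So the $q_{a,\tau}$ have densities with bounded $C^{1/3}$ norms.

By (6.1), $P_\tau$ has a continuous density, and the densities of $P_\tau(s+\cdot)/\Phi_\tau(s)$ are bounded and equicontinuous on $[-1,1]$. The vague convergence in Lemma 1 is therefore uniform convergence of densities. Evaluating at $0$, and using (2.1) and (4.3), gives (b). ∎

*Proof of (c).* Changing the volume by $e^\phi$ replaces $\psi_y$ by $\psi_y-\phi+\phi(y)$. Openness of (M) follows from the compactness of $\mathcal C$.

For density, choose $\alpha<1$ with $\kappa L^\alpha<1$ and $\alpha(d_u-1)>4$. The graph of $\psi_y$ is the strong unstable manifold through $(y,0)$ of the skew product $(z,t)\mapsto(Sz,t+\sigma(z))$. Its 2-jet at $(y,0)$ is an invariant section of a smooth bundle map covering $S$. Along this section, the fiber derivative of the $n$-th iterate is block triangular. Its diagonal blocks are $O(\kappa^n)$ on tangent planes and $O(\kappa^{2n})$ on second order terms.

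The Hölder section theorem [PSW] states that the invariant section of a smooth fiber contraction of rate $\kappa'$, over a map whose inverse has Lipschitz constant $L'$, is $\alpha$-Hölder if $\kappa'L'^\alpha<1$. Applied to a high iterate near our section, it shows that the 2-jet is $\alpha$-Hölder in $y$.

Next, at each $y$, invariant functions realize all first and second derivatives along $W^u_y$.

- If $\iota y\ne y$, take a function supported near $y$ and add its composition with $\iota$.
- If $\iota y=y$, extend the given germ from $W^u_y$ so that it is locally constant on $W^s_y$, and do the same. Since $\iota W^u_y=W^s_y$, the added term is locally constant on $W^u_y$.

By compactness, a finite-dimensional space $\mathcal V$ of invariant functions realizes all these derivatives at every $y$.

Fix any invariant $\phi_0$. In local charts, the gradient and hessian of $\psi_y-\phi_0-\phi$ at $y$ form a surjective affine function of $\phi\in\mathcal V$. Its coefficients are $\alpha$-Hölder in $y$. Condition (M) fails only if, for some $y$, the value lies in $\{0\}\times\{\text{rank}\le2\}$. This algebraic set has codimension

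$$n_*=d_u+\tfrac12(d_u-1)(d_u-2)>\tfrac12d_u(d_u-1).$$

By (B), $\dim\mathcal C=2d_u$, so $\mathcal C$ is covered by $O(r^{-2d_u})$ balls of radius $r$. Within a bounded part of $\mathcal V$, the $\phi$ for which (M) fails somewhere in a given ball have measure $O(r^{\alpha n_*})$. Since $\alpha n_*>2d_u$, letting $r\to0$ shows that (M) holds for $\phi_0+\phi$ for almost every $\phi\in\mathcal V$. This proves density. ∎
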